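\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amssymb,amsthm,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},noitemsep,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\let\leq\leqslant
\let\geq\geqslant

\title{Colouring curve pseudo-visibility graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davies, Krawczyk, McCarty, and Walczak showed that $3\cdot 4^{\omega-1}$ colours suffice for a curve pseudo-visibility graph with clique number $\omega$.
We give a short proof of the bound $4\cdot 3^{\omega-1}$, which implies theirs.
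The main new step is that the parities of two distance functions split the graph into four capped graphs.
The geometry is handled by one sweep, and the capped graphs are coloured by a shortened form of a recent argument of Wang.
We also recover the polynomial-time algorithms for the colouring and the clique number.
\end{abstract}

\maketitle

\section{Introduction}

In the \emph{visibility graph} of a simple polygon, two vertices of the polygon are adjacent when the segment between them stays in the closed region that the polygon bounds.
Kára, Pór, and Wood~\cite{KPW} asked whether these graphs are \emph{$\chi$-bounded}, that is, whether their chromatic number is at most some function of their clique number.
Davies, Krawczyk, McCarty, and Walczak~\cite{DKMW} proved that they are, in the following wider setting.

A \emph{pseudoline} is a simple curve cutting the plane into two unbounded parts.
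In a \emph{pseudoline arrangement}, any two members have a single common point and cross there.
Take an arrangement $\cL$, a Jordan curve $K$, and a finite set $V\subset K$ such that each pair of points of $V$ is on a member of $\cL$.
Join two points of $V$ when the pseudoline segment between them stays in the closed region bounded by $K$.
The result is the \emph{curve pseudo-visibility graph} $G_\cL(K,V)$.
Our purpose is to give a short proof of the main theorem of~\cite{DKMW}.

\begin{theorem}[Davies, Krawczyk, McCarty, and Walczak]
\label{thm:pseudo}
If\/ $G$ is a curve pseudo-visibility graph with clique number\/ $\omega$, then\/ $\chi(G)\leq 3\cdot 4^{\omega-1}$.
\end{theorem}

As in~\cite{DKMW}, we work with \emph{ordered graphs}, which are finite graphs with a linear order $\prec$ on the vertices.
Place the vertices counterclockwise on a circle in this order.
For distinct vertices $u$ and $v$, let $(u,v)$ be the open arc running counterclockwise from $u$ to $v$.
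Each edge $xy$ gives two \emph{edge arcs}, $(x,y)$ and $(y,x)$.
Call an arc \emph{covered} if it is a union of edge arcs.
An ordered graph is \emph{$\cH$-free} if
\[
u\text{ and }v\text{ are adjacent whenever both }(u,v)\text{ and }(v,u)\text{ are covered.}
\]
This is equivalent to the definition by crossing sequences in~\cite{DKMW}: a crossing sequence from $u$ to $v$ covers $(u,v)$, and an inclusion-minimal cover of $(u,v)$ is a crossing sequence.

In Section~\ref{sec:geometry}, we show that $G_\cL(K,V)$ is $\cH$-free when ordered along $K$.
Theorem~\ref{thm:pseudo} is trivial for $\omega=1$, and $4\cdot 3^{\omega-1}\leq 3\cdot 4^{\omega-1}$ for $\omega\geq 2$.
It therefore follows from the next theorem, which also contains the bounds and the algorithm for $\cH$-free graphs in~\cite[Theorem~1.3]{DKMW}.

\begin{theorem}
\label{thm:H-free}
If\/ $G$ is an\/ $\cH$-free ordered graph with clique number\/ $\omega$, then\/ $\chi(G)\leq 4\cdot 3^{\omega-1}$.
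Given\/ $G$ and its order, one can find\/ $\omega$ and such a colouring in polynomial time.
\end{theorem}

Edges $ac$ and $bd$ with $a\prec b\prec c\prec d$ are said to \emph{cross}.
An ordered graph is \emph{capped} if $ad$ is an edge for every such pair.
This property survives taking induced subgraphs and reversing the order.
In Section~\ref{sec:partition}, we split every $\cH$-free ordered graph into four capped induced subgraphs.
In Section~\ref{sec:capped}, we prove the following bound for each of them.

\begin{theorem}[Wang~\cite{Wang}]
\label{thm:capped}
If\/ $G$ is a capped graph with clique number\/ $\omega$, then\/ $\chi(G)\leq 3^{\omega-1}$.
\end{theorem}

Section~\ref{sec:algorithm} completes the proof of Theorem~\ref{thm:H-free}.
Apart from basic plane topology, the only result we use without proof is Levi's extension lemma.
It is also used in~\cite{DKMW}, and it is not needed for straight lines.

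\subsection*{Earlier proofs}

The route through $\cH$-free graphs and capped graphs is that of~\cite{DKMW}.
There, the geometric step reduces to pseudo-polygons in general position, studies their convex corners, and separately excludes a second family of obstructions, the ordered holes.
The partition step, which is the longest, obtains three capped graphs by recursively extending precolourings over two overlapping families of intervals.
The last step uses four colours for a triangle-free capped graph without ordered holes.

Wang~\cite{Wang} improved the last step: three colours suffice, and ordered holes may be allowed.
This lets us afford four parts instead of three, and a partition into four parts turns out to have an explicit description that needs no precolourings.
Wang also proved that capped graphs satisfy $\chi\leq 18\omega^3$.
Combining the two papers thus gives $\chi\leq\min\{3^\omega,54\omega^3\}$ for $\cH$-free graphs, which is smaller than our bound.
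Our contribution is the simplicity of the proof.

\subsection*{Sources of the ideas}

To our knowledge, the proofs of Propositions~\ref{prop:geometry} and~\ref{prop:partition} are new.
For polygons, the obstruction in the former goes back to Ghosh~\cite{Ghosh}.
Its proof uses the textbook sweep that cuts a polygon into monotone pieces~\cite[Chapter~3]{BCKO}.
Lemma~\ref{lem:monotone} is a variant of known facts about wiring diagrams and sweeps~\cite{Goodman,SH}.
The valid pairs of Section~\ref{sec:partition} are adapted from the valid segments of~\cite{DKMW}, whose partition is modelled on Suri's windows~\cite{Suri}.
Colouring by the parity of a distance is a standard device, used for instance by Gyárfás~\cite{Gyarfas} for circle graphs.

In Section~\ref{sec:capped}, the induction hypothesis, observations (i) and (ii), and the use of an auxiliary bipartite graph are Wang's.
We shorten his argument in three ways.
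We contract intervals instead of connected components, so the auxiliary graph is immediately capped.
We prove it bipartite by looking at a shortest odd cycle, in place of a second induction.
We also put the first and last vertices into the first layer, which leaves only one kind of recursive call.
The subgraph that reduces the general case to the triangle-free case is taken from~\cite{DKMW}.

\section{The obstruction for curve pseudo-visibility graphs}
\label{sec:geometry}

In this section, the curve $K$ plays the role of the circle.

\begin{proposition}
\label{prop:geometry}
The graph\/ $G_\cL(K,V)$, ordered along\/ $K$, is\/ $\cH$-free.
\end{proposition}

Call the second coordinate of a point its \emph{height}.
For straight lines, the proof uses only that height is monotone along a segment.
We obtain the same property for pseudolines from Levi's extension lemma~\cite{Levi} (see also~\cite{FG}): \emph{if two points of the projective plane are not on a common member of a finite pseudoline arrangement, then the arrangement can be extended by a pseudoline through both}.

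\begin{lemma}
\label{lem:monotone}
Let\/ $\cL$ be a finite pseudoline arrangement and let\/ $L\in\cL$.
Some homeomorphism of the plane takes\/ $L$ to the horizontal axis and every other member of\/ $\cL$ to a polygonal curve along which height is strictly monotone.
\end{lemma}

\begin{proof}
As usual, regard $\cL$ together with the line at infinity as a projective arrangement.
By Levi's lemma, add pseudolines through the point at infinity of $L$ until every crossing point of $\cL$ is on $L$ or on an added pseudoline.
In the plane, $L$ and the added pseudolines are pairwise disjoint, and each member of $\cL\setminus\{L\}$ crosses each of them once.
So they cut the plane into strips and two half-planes, and inside each of these regions the members of $\cL\setminus\{L\}$ run across without meeting.
Map $L$ to the axis and the added pseudolines to horizontal lines.
Then straighten the pieces in each region, using the Schoenflies theorem.
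\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geometry}]
Let $D$ be the closed region bounded by $K$, let $u,v\in V$ be non-adjacent, and let $L\in\cL$ pass through them.
Some point $z$ of $L$ between $u$ and $v$ is outside $D$.
We must show that one of the two arcs of $K$ between $u$ and $v$ is not covered.

Keep only the pseudolines through two points of $V$, and apply Lemma~\ref{lem:monotone}.
Now $L$ is the horizontal axis, and every edge is drawn as a polygonal path in $D$ that either lies in $L$ or has strictly monotone height.
While preserving this, the cyclic order of $V$, and the fact that $z\notin D$, we can make $K$ a polygon whose corners off $L$ have distinct heights.
Indeed, push the arcs of $K$ between consecutive points of $V$ slightly into the exterior.
Together with the drawn edges they then form a finite plane graph, so they can be redrawn as polygonal arcs.
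Finally, slightly perturb the vertices and bends of this drawing that are off $L$.

Let $D_s$ be the set of points of $D$ of height at most $s$.
If $u$ and $v$ were joined in $D$ both by a path of height at most $0$ and by a path of height at least $0$, the two paths would form a closed curve winding around $z$.
This is impossible, as $D$ is simply connected and misses $z$.
Reflecting if necessary, we may thus assume that $u$ and $v$ are in different components of $D_0$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.95]
  \fill[gray!20] (-2.86,1.3)--(-2.6,0)--(-1.6,-.7)--(0,1.3)--cycle;
  \fill[gray!20] (0,1.3)--(1.5,-.5)--(2.6,0)--(2.955,1.3)--cycle;
  \draw[very thick] (-2.6,0)--(-1.6,-.7)--(0,1.3)--(1.5,-.5)--(2.6,0)--(3.2,2.2)--(.4,2.6)--(-3,2)--cycle;
  \draw[dashed] (-3.8,0)--(3.8,0) node[right] {$L$};
  \draw (-2.86,1.3)--(2.955,1.3);
  \fill (-2.6,0) circle (2pt) node[below left] {$u$};
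  \fill (2.6,0) circle (2pt) node[below right] {$v$};
  \fill (0,0) circle (2pt) node[below] {$z$};
  \fill (0,1.3) circle (2pt) node[above] {$p$};
  \fill (-2.86,1.3) circle (2pt) node[left] {$q$};
  \fill (2.955,1.3) circle (2pt) node[right] {$q'$};
  \node at (-1.7,.65) {$P$};
  \node at (1.7,.65) {$P'$};
\end{tikzpicture}
\caption{No path of monotone height in $D$ joins $P$ to $P'$.}
\label{fig:sweep}
\end{figure}

Increase $s$ until the components of $D_s$ containing $u$ and $v$ merge.
This happens at a corner $p$ of $K$, of positive height, from which both sides of $K$ descend with the exterior between them; see Figure~\ref{fig:sweep}.
Let $qq'$ be the maximal horizontal segment in $D$ through $p$.
No other corner has this height, so $qq'$ meets $K$ only in $q$, $p$, and $q'$, and removing it splits $D$ into three parts.
Let $P$ and $P'$ be the parts attached from below to $qp$ and $pq'$, respectively.
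Each contains one of the two components that are about to merge, so we may assume that $u\in P$ and $v\in P'$.

One arc of $K$ runs from $u$ to $p$ within $P$ and then from $p$ to $v$ within $P'$.
If this arc were covered, an edge arc containing $p$ would give an edge with one end in $P$ and the other in $P'$.
The path representing that edge would have to rise to $qq'$ in order to leave $P$ and descend from $qq'$ in order to enter $P'$.
This contradicts the monotonicity of its height.
\end{proof}

\section{Partitioning into four capped graphs}
\label{sec:partition}

Let $G$ be an ordered graph.
Call a pair of vertices $x\prec y$ \emph{valid} if $x$ and $y$ are consecutive or the arc $(y,x)$ is covered.
Note that $(y,x)$ is the arc passing from the last vertex to the first, and that every edge is a valid pair.
A \emph{step} moves from one member of a valid pair to the other.
Let $\ell(v)$ be the least number of decreasing steps leading from $v$ to the first vertex, and let $r(v)$ be the least number of increasing steps leading from $v$ to the last vertex.
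Both are finite, and reversing the order exchanges them.

\begin{proposition}
\label{prop:partition}
If\/ $G$ is\/ $\cH$-free, then each of the four vertex classes determined by the parities of\/ $\ell$ and\/ $r$ induces a capped graph.
\end{proposition}

\begin{lemma}
\label{lem:distance}
If\/ $ac$ is an edge and\/ $a\prec t\prec c$, then\/ $\ell(a)\leq\ell(t)$.
\end{lemma}

\begin{proof}
A shortest decreasing route from $t$ to the first vertex has a step from some $y$ to some $x$ with $x\preceq a\prec y\preceq t$, and $\ell(x)<\ell(t)$.
If $x=a$, we are done.
Otherwise $x$ and $y$ are not consecutive, so $(y,x)$ is covered.
Then $(a,x)=(a,c)\cup(y,x)$ is covered as well, and $\ell(a)\leq\ell(x)+1\leq\ell(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
Let $a\prec b\prec c\prec d$ be in one class, with $ac,bd\in E(G)$.
Lemma~\ref{lem:distance} and the validity of edges give
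\[
\ell(a)\leq\ell(b)\leq\ell(c)\leq\ell(a)+1
\qquad\text{and}\qquad
\ell(d)\leq\ell(b)+1.
\]
By parity, $\ell(d)\leq\ell(b)=\ell(a)$.
Every vertex strictly between $a$ and $d$ is strictly between the ends of $ac$ or of $bd$.
So, by Lemma~\ref{lem:distance} again, $\ell(t)\geq\ell(d)$ whenever $a\preceq t\prec d$.
The first step of a shortest decreasing route from $d$ therefore lands on a vertex $x\prec a$, and $(d,x)$ is covered.

The symmetric argument with $r$ gives a vertex $y\succ d$ such that $(y,a)$ is covered.
Hence both
\[
(d,a)=(d,x)\cup(y,a)
\qquad\text{and}\qquad
(a,d)=(a,c)\cup(b,d)
\]
are covered, and $ad\in E(G)$.
\end{proof}

\section{Colouring the capped parts}
\label{sec:capped}

We first show that triangle-free capped graphs are $3$-colourable.
This is the case $S=\emptyset$ and $X=V(G)$ of the following form of Wang's extension lemma~\cite[Lemma~2.2]{Wang}.

\begin{lemma}
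\label{lem:three}
Let\/ $S$ and\/ $X$ be sets of vertices in a triangle-free capped graph\/ $G$, with all of\/ $S$ preceding all of\/ $X$, and let\/ $b$ be the last vertex of\/ $X$.
Let\/ $\alpha,\beta\in\{1,2,3\}$, where\/ $\alpha\neq\beta$ if\/ $b$ has a neighbour in\/ $S$.
Then\/ $G[X]$ has a proper\/ $3$-colouring in which\/ $b$ has colour\/ $\beta$ and no vertex with a neighbour in\/ $S$ has colour\/ $\alpha$.
\end{lemma}

\begin{proof}
We use induction on $|X|$.
Let $T$ consist of the first and last vertices of $X$ and all vertices of $X$ with a neighbour in $S$.
Every edge $xy$ of $G[X]$ with $x\prec y$ has two properties.
\begin{enumerate}
\item If $x\prec t\prec y$ for some $t\in T$, then $y$ has a neighbour in $S$, and so $y\in T$.
\item If $x\in T$, then $x$ is the first neighbour of $y$ in $X$.
\end{enumerate}
For (i), the vertex $t$ has a neighbour $s\in S$, and the crossing edges $st$ and $xy$ force the edge $sy$.
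For (ii), suppose that $y$ has a neighbour $w\prec x$ in $X$.
Then $x$ has a neighbour $s\in S$, and the crossing edges $sx$ and $wy$ force the triangle $sxy$.

A \emph{gap} is a maximal non-empty interval of $X$ disjoint from $T$.
Form an ordered graph $A$ from $G[X]$ by keeping only the edges whose larger end is in $T$ and then shrinking each gap to one vertex.
Crossing edges of $A$ come from crossing edges of $G$, and the edge they force has its larger end in $T$.
So $A$ is capped.

\begin{claim}
The graph $A$ is bipartite.
\end{claim}

\begin{proof}
Otherwise, take a shortest odd cycle $C$; it has no chord.
Being odd, $C$ cannot go up and down alternately, so it contains a path $wxy$ with $w\prec x\prec y$.
Choose one with $y$ as large as possible.
As the larger end of an edge, $x$ is in $T$, so by (ii) it is the first neighbour of $y$ in $A$.
By this and the choice of $y$, the other neighbour of $y$ on $C$ is strictly between $x$ and $y$.

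The path $C-\{x,y\}$ joins that neighbour to $w$.
It thus has an edge $cd$ with $x\prec c\prec y$ and either $d\prec x$ or $d\succ y$.
This edge crosses $xy$.
If $d\prec x$, then $d$ is a neighbour of $y$ preceding $x$.
If $d\succ y$, then $xd$ is a chord of $C$.
Both are impossible.
\end{proof}

Colour $A$ properly with the two colours other than $\alpha$, and keep the colours on $T$.
This colours $G[T]$ properly, and for each gap $Y$ the set $S_Y\subseteq T$ of its neighbours in $A$ is monochromatic.
We can give $b$ the colour $\beta$ without losing either property.
If $\beta\neq\alpha$, exchange the two colours if necessary.
If $\beta=\alpha$, just recolour $b$: it has no neighbour in $S$, so by (i), $b\in S_Y$ implies $S_Y=\{b\}$.

It remains to colour the gaps, which have no neighbours in $S$.
Let $Y$ be a gap and let $t\in T$ be the vertex just before it.
By (i), every edge from $Y$ to $X\setminus Y$ ends in $\{t\}\cup S_Y$, so the gaps can be coloured independently.
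Reverse the order and apply induction to $S_Y$ and $Y\cup\{t\}$ in place of $S$ and $X$.
In place of $\alpha$ and $\beta$, use the colour of $S_Y$ (arbitrary if $S_Y=\emptyset$) and the colour of $t$.
These differ if $t$ has a neighbour in $S_Y$, and $Y\cup\{t\}$ is smaller than $X$ because it misses $b$.
This extends the colouring properly to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capped}]
We use induction on $\omega$, the case $\omega=1$ being trivial.
Let $\omega\geq 2$.
Let $F$ be the spanning subgraph of $G$ containing an edge $uv$ with $u\prec v$ exactly when the set $\{x\in N_G(v):x\preceq u\}$ is independent in $G$.
If $a\prec b\prec c$ form a triangle of $G$, then $bc\notin E(F)$, so $F$ is triangle-free.
If $ac,bd\in E(F)$ and $a\prec b\prec c\prec d$, then $ad\in E(G)$, and the condition for $bd$ implies the one for $ad$.
So $F$ is capped.

Let $u\prec v$ be the first two vertices of a maximum clique $Q$ of $G$.
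We claim that $uv\in E(F)$.
If not, $v$ has adjacent neighbours $x\prec y\preceq u$.
For every $w\in Q$ with $w\succ v$, the crossing edges $xv$ and $uw$ force the edge $xw$.
Likewise $yw$ is an edge, trivially so if $y=u$.
Thus $(Q\setminus\{u\})\cup\{x,y\}$ is a larger clique, a contradiction.

By Lemma~\ref{lem:three}, $F$ has a proper $3$-colouring.
No maximum clique of $G$ is monochromatic in it, so each colour class induces a capped subgraph of $G$ with clique number less than $\omega$.
Colouring these by induction, with disjoint sets of colours, gives $\chi(G)\leq 3\cdot 3^{\omega-2}$.
\end{proof}

\section{Computing the colouring and the clique number}
\label{sec:algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:H-free}]
The bound follows from Proposition~\ref{prop:partition} and Theorem~\ref{thm:capped}.

An arc is covered exactly when it equals the union of all edge arcs that it contains.
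So the valid pairs, and with them $\ell$ and $r$, can be found in polynomial time.
The construction in Lemma~\ref{lem:three} takes polynomial time, as every recursive call fixes the colour of a new vertex.
The proof of Theorem~\ref{thm:capped} repeatedly splits vertex sets into three until they are independent.
This takes at most $\omega-1$ rounds, and the sets treated in one round are disjoint.
Hence the colouring is found in polynomial time, without knowledge of $\omega$.

For the clique number, we may assume that $G$ has a triangle.
For $k\geq 3$, vertices $v_1\prec\cdots\prec v_k$ form a clique if and only if every three cyclically consecutive ones form a triangle.
Indeed, both arcs between two of them that are not cyclically consecutive are then unions of edge arcs $(v_i,v_{i+2})$, with indices modulo $k$.
Consider the acyclic digraph whose nodes are the edges $xy$ with $x\prec y$, in which $xy$ points to $yz$ when $x\prec y\prec z$ form a triangle.
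The largest clique of size at least three starting with $v_1,v_2$ corresponds to a longest path from $v_1v_2$ to a node $xy$ with $xv_1,yv_1,yv_2\in E(G)$.
Trying all edges $v_1v_2$ gives $\omega$ in polynomial time.
\end{proof}

\end{document}
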